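\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[british]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\US}{\mathcal{O}_S^\times}
\newcommand{\Id}{\mathbf{A}^\times}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
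\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Moments and distribution of genus groups of abelian number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For abelian extensions of a number field with fixed Galois group, we obtain the average genus number, and each higher integer moment, with all logarithmic lower order terms and a power-saving error. We also determine the distribution of the genus group and count asymptotically the extensions with any given genus number.
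\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field. Gauss showed that the $2$-rank of the class group of a quadratic field is governed by the number of ramified primes. For a general extension of $k$, the corresponding piece of the class group is the genus group. It lies outside the scope of the Cohen--Lenstra heuristics, but is explicit enough to admit unconditional statistics. These are known for cubic and quintic fields \cite{MT,MTT,Yam}, for cyclic fields of prime degree \cite{Kim}, and for arbitrary abelian extensions by work of Frei, Loughran and Newton \cite{FLN}, which we sharpen here.

\begin{definition}
For a finite abelian extension $K/k$, let $\mathfrak{G}_K$ be the maximal abelian extension of $k$ containing $K$ that is unramified over $K$ at all finite and infinite places. We call $\Gen(K)=\Gal(\mathfrak{G}_K/K)$ the \emph{genus group} and $\fg_K=|\Gen(K)|$ the \emph{genus number}.
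\end{definition}

Fix a non-trivial finite abelian group $G$ of exponent $e$. Write $\Phi(K)$ for the norm of the conductor, and $\cF(B)$ for the set of $K/k$ with $\Gal(K/k)\cong G$ and $\Phi(K)\leq B$. Put
\[
\beta_d=\frac{\#\{x\in G:\ord x=d\}}{[k(\mu_d):k]},\qquad
\varrho_t=\sum_{1<d\mid e}\beta_d\,d^{\,t}.
\]
The main result of \cite{FLN} is that, for some $c,\delta>0$,
\begin{equation}\label{eq:FLN}
\sum_{K\in\cF(B)}\fg_K=cB(\log B)^{\varrho_1-1}+O\big(B(\log B)^{\varrho_1-1-\delta}\big).
\end{equation}
It is also shown there that each value of $\fg_K$ has density zero. More recently Dixit and Ray \cite{DR} studied narrow genus numbers of nilpotent Galois extensions of $\Q$, ordered by discriminant. They give an upper bound for the frequency of each value and, for a class of groups containing the abelian ones, the order of magnitude of the non-negative moments.

The case $m=1$ of our main theorem replaces the logarithmic saving in \eqref{eq:FLN} by a power saving.

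\begin{theorem}\label{thm:main}
Let $m\geq0$ be an integer and $\nu=[k:\Q]\sum_{x\in G\smallsetminus\{0\}}(\ord x)^m$. There is a polynomial $P$ of degree $\varrho_m-1$, with positive leading coefficient, such that for all $\eps>0$
\[
\sum_{K\in\cF(B)}\fg_K^m=BP(\log B)+O\big(B^{1-\frac{3}{\nu+6}+\eps}\big).
\]
Under the Lindel\"of hypothesis for Hecke $L$-functions the error is $O(B^{1/2+\eps})$.
\end{theorem}

Theorem \ref{thm:power} is a stronger version, which allows other orderings and all the moments $|\Hom(\Gen(K),T)|$ for finite abelian groups $T$. It also gives the square-root error unconditionally for smoothed sums. The unweighted case $m=0$ is not new: power savings of this strength for the number of abelian extensions are due to Alberts \cite{Alb}.

\begin{remark}
We do not prove the bound $O(B^{1/2+\eps})$ unconditionally. For cyclic extensions of $\Q$ of odd prime degree $\ell$, we show that its validity for all $m$ is equivalent to the Lindel\"of hypothesis for $\Q(\mu_\ell)$, and that no exponent below $\frac12-\frac1{2\nu}$ is possible (Proposition \ref{prop:sharp}).
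\end{remark}

We also obtain asymptotic formulae for all real moments, by conductor and by discriminant. Both are cases of Theorem \ref{thm:mult}.

\begin{theorem}\label{thm:real}
Let $t\in\R$, let $\ell$ be the least prime dividing $|G|$, and let $a=|G|(1-1/\ell)$. There are $c_t,c_t'>0$ with
\[
\sum_{K\in\cF(B)}\fg_K^t\sim c_tB(\log B)^{\varrho_t-1},\qquad
\sum_{\substack{\Gal(K/k)\cong G\\ \mathrm{N}\,\mathrm{disc}(K/k)\leq B}}\fg_K^t\sim c_t'B^{1/a}(\log B)^{\beta_\ell\ell^t-1}.
\]
\end{theorem}

Our next result describes the distribution of the genus group itself. For a finite abelian group $A$, let $A^{[e]}$ be obtained by replacing each summand $\Z/\ell^j$, with $\ell$ prime and $j\geq1$, by $\Z/\ell^{j+v_\ell(e)}$.

\begin{theorem}\label{thm:poisson}
Let $Y_d$, for $1<d\mid e$, be independent Poisson variables with means $\beta_d\log\log B$. There is a random group $A_0$, independent of the $Y_d$ and with law not depending on $B$, such that for $K$ uniform in $\cF(B)$ the total variation distance between
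\[
\Gen(K)\qquad\text{and}\qquad A_0\oplus\bigoplus_{1<d\mid e}(\Z/d)^{Y_d}
\]
is $O((\log\log B)^{-1/2+\eps})$. If $k(\mu_{2^{v_2(e)}})/k$ is cyclic, then $A_0=\Cl(k)^{[e]}$. In general $A_0$ takes at most one further value.
\end{theorem}

This is related to Miller's Erd\H{o}s--Kac theorem for the number of ramified primes \cite{Mil}, and to Poisson approximation for the prime factors of integers \cite{For}.

Finally, we replace the zero density theorem of \cite{FLN} by an asymptotic formula. Let $N(B;g)$ be the number of $K\in\cF(B)$ with $\fg_K=g$.

\begin{theorem}\label{thm:local}
For each $g\geq1$ there is a polynomial $Q_g$ such that, for any fixed $C>0$ and all large $B$,
\[
N(B;g)=\frac{B}{\log B}\,Q_g(\log\log B)\big(1+O((\log B)^{-1+\eps})\big)+O(1)
\]
uniformly for $g\leq(\log B)^C$. If infinitely many $K$ have $\fg_K=g$, then $Q_g$ has positive leading coefficient; otherwise $Q_g=0$.
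\end{theorem}

The same holds with the genus group prescribed (Theorem \ref{thm:fixed}). By the case $m=2$ of Theorem \ref{thm:main}, this range of $g$ accounts for all of \eqref{eq:FLN} apart from $O(B(\log B)^{\varrho_2-1-C})$.

To give the degree of $Q_g$, write $G\cong\bigoplus_i\Z/d_i$ and $\Cl(k)\cong\bigoplus_i\Z/h_i$, where $d_{i+1}\mid d_i$ and $h_{i+1}\mid h_i$, padding both sequences with ones. Put
\[
G^*=\bigoplus_i h_i(\Z/d_i),\qquad h=|\Cl(k)|,\qquad \rk_\ell A=\dim_{\F_\ell}(A\otimes\F_\ell).
\]
We call $(k,G)$ \emph{exceptional} if $4\mid e$, $\sqrt{-1}\notin k$, and $2\OO_k$ is the square of an ideal. This never happens when $[k:\Q]$ is odd.

\begin{theorem}\label{thm:degree}
Suppose that $(k,G)$ is not exceptional, and let $\tilde g=g|G|/h$. Infinitely many $K$ have $\fg_K=g$ if and only if $\tilde g$ is an integer greater than $1$, divisible by $|G^*|$, all of whose prime factors divide $e$. In that case, for some $c>0$,
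\[
N(B;g)\sim c\,\frac{B(\log\log B)^{r-1}}{\log B},\qquad
r=\sum_{\ell\mid\tilde g}\Big(v_\ell\big(\tilde g/|G^*|\big)+\rk_\ell G^*+\rk_\ell\OO_k^\times\Big).
\]
\end{theorem}

In the exceptional case this formula for $r$ can fail (Example \ref{ex:exceptional}). There we determine $r$ only as a maximum over an explicit finite set. For $G$ of prime order, extensions with prescribed genus number were constructed by Maire \cite{Mai}.

\begin{example}
Take $k=\Q$.
\begin{enumerate}
\item The genus numbers of biquadratic fields sum to $BP(\log B)+O(B^{3/4+\eps})$, with $\deg P=5$. The number with genus number one is asymptotic to $cB(\log\log B)^2/\log B$.
\item For cyclic quartic fields the sum is $BP(\log B)+O(B^{13/16+\eps})$, again with $\deg P=5$. The number with genus number $2^j$ is asymptotic to $c_jB(\log\log B)^{j+1}/\log B$.
\end{enumerate}
\end{example}

The proofs use two descriptions of the genus group. For Theorem \ref{thm:main} we express $|\Hom(\Gen(K),T)|$ as a number of solutions to embedding problems with restricted ramification, a kind of count studied by Tavernier \cite{Tav}. Only integer powers of Hecke $L$-functions then appear. For the other results we sort the ramified primes into finitely many types and show that the genus group depends in a simple way on the multiplicity of each type.

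\section{Counting by ramification type}\label{sec:types}

We write $G$ additively and put $s=\sigma+it$ and $\cL=\log\log B$. All homomorphisms are continuous, and $\bar k\subset\C$. Let $U_v=\OO_v^\times$ for finite $v$ and $U_v=k_v^\times$ for infinite $v$. Let $q_v$ be the order of the residue field $\F_v$. A \emph{$G$-extension} is a surjection $\chi:\Id/k^\times\to G$ from the id\`ele class group. Each field with Galois group $G$ corresponds to $|\Aut G|$ of these.

A \emph{height} is a product $H=\prod_vH_v$, where $H_v$ assigns a positive integer to each abelian extension of $k_v$ whose group embeds in $G$. We require that for almost all $v$ this integer is $q_v^{w(d)}$, with $d$ the ramification index. Here $w$ is a fixed integer-valued function on the divisors of $e$, with $w(1)=0$ and $w(d)\geq1$ for $d>1$. The conductor has $w(d)=1$ and the discriminant has $w(d)=|G|(1-1/d)$. Put $a=\min_{d>1}w(d)$.

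Fix a finite set $S$ of places containing the infinite places, those dividing $2e$ and those where the formula for $H_v$ fails, and such that $\OO_S$ is principal. Implied constants may depend on $k,G,H,S$ and $\eps$. With $k_S^\times=\prod_{v\in S}k_v^\times$ we have
\begin{equation}\label{eq:ideles}
\Id/k^\times=\Big(k_S^\times\times\prod_{v\notin S}U_v\Big)\Big/\US .
\end{equation}
We use this as in \cite{Woo}. A homomorphism $\chi:\Id/k^\times\to G$ consists of an element $\psi$ of the finite group $\Hom(k_S^\times,G)$ and a \emph{family} $\xi=(\chi_v)_{v\notin S}$ of homomorphisms $\chi_v:U_v\to G$, almost all zero, subject to
\begin{equation}\label{eq:recip}
\psi(\alpha)+\sum_{v\notin S}\chi_v(\alpha)=0\qquad\text{for all }\alpha\in\US.
\end{equation}
The height factors as $H_S(\psi)H(\xi)$, where $H(\xi)=\prod_{v\notin S}q_v^{w(|\im\chi_v|)}$.

For $d\mid e$ let $k_d=k(\mu_d)$ and $W_d=\US\cap k_d^{\times d}$. A \emph{type} is a pair $\tau=(C_\tau,\lambda_\tau)$, where $C_\tau\subset G$ is cyclic of some order $d>1$ and $\lambda_\tau:\US\to C_\tau$ is a homomorphism killing $W_d$. The types form a finite set $\cT$. Put
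\[
w_\tau=w(d),\qquad \delta_\tau=\frac{\varphi(d)}{[k_d:k]\,[\US:W_d]}.
\]
The sum of $\delta_\tau$ over the types with $|C_\tau|=d$ is $\beta_d$.

For $v\notin S$, a non-zero $\chi_v$ factors through $\F_v^\times$. Its image is therefore cyclic of order $d\mid q_v-1$, and $k_d$ embeds in $k_v$. Hence $(\im\chi_v,\chi_v|_{\US})$ is a type. Let $b_\tau(v)$ be the number of $\chi_v$ of type $\tau$. For a family $\xi$, let $\bn(\xi)=(n_\tau)_\tau$ record the number of components of each type.

\begin{theorem}\label{thm:SD}
Let $\cT'\subset\cT$ be non-empty, let $a'=\min_{\tau\in\cT'}w_\tau$, and call $\tau\in\cT'$ \emph{minimal} if $w_\tau=a'$. For $\bz\in\C^{\cT'}$ put $\rho(\bz)=\sum_{\tau\text{ minimal}}\delta_\tau z_\tau$. There is an entire function $\Lambda$ with $\Lambda(0)=1$ such that, uniformly for bounded $\bz$ and $X=B^{1/a'}\geq3$,
\[
\sum_{H(\xi)\leq B}\bz^{\bn(\xi)}=\frac{\Lambda(\bz)}{\Gamma(\rho(\bz))}X(\log X)^{\rho(\bz)-1}+O\big(X(\log X)^{\re\rho(\bz)-2}\big),
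\]
the sum being over families involving only types in $\cT'$. If the minimal variables are given non-negative real values, then all Taylor coefficients of $\Lambda$ in the other variables, including the constant term, are positive.
\end{theorem}

\subsection{Power residue symbols}
Let $d\mid e$ and $v\notin S$. Write $\mathcal P_d(v)$ for the set of primes $\fP\mid v$ of $k_d$ with norm $q_v$. Each gives a surjection $(\cdot/\fP)_d:U_v\to\mu_d$, the $d$th power residue symbol. For a cyclic group $C$ of order $d$, choose a set $R(C)$ of representatives for the isomorphisms $\mu_d\to C$ modulo $\Gal(k_d/k)$. It has $\varphi(d)/[k_d:k]$ elements.

\begin{lemma}\label{lem:symbols}
The map $(\iota,\fP)\mapsto\iota\circ(\cdot/\fP)_d$ is a bijection from $R(C)\times\mathcal P_d(v)$ to the set of surjections $U_v\to C$.
\end{lemma}

\begin{proof}
Both sets are empty unless $d\mid q_v-1$. In that case $\Gal(k_d/k)$ permutes $\mathcal P_d(v)$ simply transitively, and $(x/\gamma\fP)_d=\gamma\big((x/\fP)_d\big)$. For fixed $\fP$, each surjection is $\iota\circ(\cdot/\fP)_d$ for a unique isomorphism $\iota:\mu_d\to C$. The lemma follows.
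\end{proof}

For $\alpha\in\US$, Artin reciprocity for $k_d(\sqrt[d]{\alpha})/k_d$ shows that $\fP\mapsto(\alpha/\fP)_d$ is a Hecke character of $k_d$ of finite order. It is trivial exactly when $\alpha\in W_d$. Let $L_d(s,\alpha)$ be its $L$-function, without the Euler factors above $S$.

\begin{lemma}\label{lem:density}
For each type $\tau$ we have $\sum_{v\notin S}b_\tau(v)q_v^{-s}=\delta_\tau\log\zeta(s)+R_\tau(s)$, where $R_\tau$ is holomorphic and $O(\log\log(|t|+3))$ in a region $\sigma\geq1-c/\log(|t|+3)$. In particular $b_\tau(v)>0$ for infinitely many $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:symbols} and orthogonality,
\[
b_\tau(v)=\frac1{[\US:W_d]}\sum_{\iota\in R(C_\tau)}\ \sum_{\alpha\in\US/W_d}\overline{\iota^{-1}\lambda_\tau(\alpha)}\sum_{\fP\in\mathcal P_d(v)}(\alpha/\fP)_d .
\]
The Dirichlet series of the innermost sum differs from $\log L_d(s,\alpha)$ by a series converging absolutely for $\sigma>1/2$. Only the trivial class $\alpha$ gives a pole. The claim now follows from the classical zero-free region for Hecke $L$-functions and the usual bound for their logarithms in it.
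\end{proof}

\subsection{Proof of Theorem \ref{thm:SD}}
Factor the generating series as
\[
\sum_\xi\frac{\bz^{\bn(\xi)}}{H(\xi)^{s/a'}}=\prod_{v\notin S}\Big(1+\sum_{\tau\in\cT'}\frac{b_\tau(v)z_\tau}{q_v^{sw_\tau/a'}}\Big)=Z_0(s)Z_1(s),
\]
where
\[
Z_0(s)=\exp\Big(\sum_{\tau\text{ minimal}}z_\tau\sum_{v\notin S}\frac{b_\tau(v)}{q_v^{s}}\Big).
\]
Then $Z_1(s)=\sum_{y\geq1}c(y)y^{-s}$, with $y$ running over $a'$th roots of integers. We have $\sum_y|c(y)|y^{\eta-1}\ll1$ for some $\eta>0$, uniformly for bounded $\bz$.

The series $Z_0$ is an ordinary Dirichlet series. By Lemma \ref{lem:density}, $Z_0(s)\zeta(s)^{-\rho(\bz)}$ is holomorphic and $O((1+|t|)^{1/2})$ in the stated region. The same holds for the majorant obtained by replacing each $z_\tau$ by $|z_\tau|$. These are the hypotheses of the Selberg--Delange theorem \cite[Ch.~II.5]{Ten}. It shows that for $x\geq3$ the summatory function of the coefficients of $Z_0$ is
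\[
S_0(x)=\frac{\Lambda_0(\bz)}{\Gamma(\rho(\bz))}x(\log x)^{\rho(\bz)-1}+O\big(x(\log x)^{\re\rho(\bz)-2}\big),
\]
where $\Lambda_0(\bz)=\exp\big(\sum_{\tau\text{ minimal}}z_\tau R_\tau(1)\big)$.

The sum we want is $\sum_yc(y)S_0(X/y)$. The terms with $y>\sqrt X$ contribute $O(X^{1-\eta/3})$. In the others we use
\[
(\log(X/y))^{\rho-1}=(\log X)^{\rho-1}\big(1+O(\log y/\log X)\big).
\]
This gives the formula with $\Lambda(\bz)=\Lambda_0(\bz)Z_1(1)$.

If the minimal variables are non-negative, then $\Lambda$ is a positive constant times a convergent product $\prod_v(1+\sum_\tau c_{\tau,v}z_\tau)$, where $\tau$ runs over the non-minimal types. Here $c_{\tau,v}\geq0$, with strict inequality whenever $b_\tau(v)>0$. The last assertion follows from Lemma \ref{lem:density}.\qed

\subsection{Prescribed multiplicities}
Let $\Pi(B;\bn)$ be the number of families with $\bn(\xi)=\bn$ and $H(\xi)\leq B$, and put $|\bn|=\sum_\tau n_\tau$. We extract coefficients as Selberg \cite{Sel} and Delange \cite{Del} did for integers with prescribed numbers of prime factors.

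\begin{proposition}\label{prop:Pi}
\hfill
\begin{enumerate}
\item Fix $\bn\neq0$. Let $a'(\bn)=\min\{w_\tau:n_\tau>0\}$ and $r(\bn)=\sum_{w_\tau=a'(\bn)}n_\tau$. Then for some $c>0$,
\[
\Pi(B;\bn)\sim cB^{1/a'(\bn)}\cL^{r(\bn)-1}/\log B.
\]
\item Suppose that all $w_\tau=1$, and take $\cT'=\cT$. Let $P_\bn(\cL)$ be the coefficient of $\bz^\bn$ in $\Lambda(\bz)\exp(\cL\rho(\bz))/\Gamma(\rho(\bz))$. For fixed $b,C\geq1$, large $B$ and $1\leq|\bn|\leq C\cL$, we have uniformly
\begin{align}
\Pi(B/b;\bn)&=\frac{B}{b\log B}P_\bn(\cL)\big(1+O((\log B)^{-1+\eps})\big),\label{eq:Pi}\\
P_\bn(\cL)&=\frac{|\bn|}{\cL}\prod_\tau\frac{(\delta_\tau\cL)^{n_\tau}}{n_\tau!}\cdot\big(\Lambda^*(\mathbf u)+O(1/\cL)\big).\label{eq:Pn}
\end{align}
Here $u_\tau=n_\tau/(\delta_\tau\cL)$ and $\Lambda^*=\Lambda/\Gamma(1+\rho)$, so that $\Lambda^*(\mathbf u)\asymp1$. The polynomial $P_\bn$ has degree $|\bn|-1$ and positive leading coefficient.
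\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Theorem \ref{thm:SD} with $\cT'$ the support of $\bn$. Use Cauchy's formula with radius $1/\cL$ for the minimal variables and radius $1$ for the others. The error is $O(X(\log X)^{-2}\cL^{r(\bn)})$. The main term is $X/\log X$ times the coefficient of $\bz^\bn$ in $\Lambda^*\rho\exp(\rho\log\log X)$. This coefficient is a polynomial in $\log\log X$ of degree $r(\bn)-1$. Its leading coefficient is a positive multiple of a Taylor coefficient of $\Lambda$ in the non-minimal variables, the minimal ones being zero. It is therefore positive. This also proves the last assertion of (2).

(2) Write $\Lambda^*=\sum_{\mathbf j}c_{\mathbf j}\bz^{\mathbf j}$. For $\mathbf m\geq0$, the coefficient of $\bz^{\mathbf m}$ in $\Lambda^*\exp(\cL\rho)$ is
\[
\prod_\tau\frac{(\delta_\tau\cL)^{m_\tau}}{m_\tau!}\cdot\sum_{\mathbf j}c_{\mathbf j}\prod_\tau\prod_{0\leq i<j_\tau}\frac{\max(m_\tau-i,0)}{\delta_\tau\cL}.
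\]
Let $\mathbf m$ be obtained by subtracting $1$ from a non-zero entry of $\bn$. Each innermost factor is bounded by a constant $R\geq1$ and equals $u_\tau+O(|\mathbf j|/\cL)$. The double product is thus $\mathbf u^{\mathbf j}+O(|\mathbf j|^2R^{|\mathbf j|}/\cL)$. Since $\Lambda^*$ is entire, the sum over $\mathbf j$ is $\Lambda^*(\mathbf u)+O(1/\cL)$. Multiplying the generating function by $\rho=\sum_\tau\delta_\tau z_\tau$ gives \eqref{eq:Pn}.

Now apply Cauchy's formula to Theorem \ref{thm:SD} with radii $\max(n_\tau,1)/(\delta_\tau\cL)$. Replacing $\log(B/b)$ by $\log B$ does not change the error term in that theorem. By Stirling's formula,
\[
\Pi(B/b;\bn)-\frac{B}{b\log B}P_\bn(\cL)\ll\frac{B}{(\log B)^2}\prod_\tau\frac{(\delta_\tau\cL)^{n_\tau}}{n_\tau!}\sqrt{n_\tau+1}.
\]
Comparison with \eqref{eq:Pn} gives \eqref{eq:Pi}.
\end{proof}

\section{Moments of genus numbers}

\subsection{Genus groups}
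Let $\chi$ be a $G$-extension with field $K$. Put $M=\Gal(\mathfrak G_K/k)$, $E=\OO_k^\times$ and $I_v=\chi(U_v)$. The first lemma is the class field theory behind Furuta's formula \cite{Fur}.

\begin{lemma}\label{lem:M}
We have $M=\Id/k^\times\prod_v(U_v\cap\ker\chi)$ and $\Gen(K)=\ker(M\to G)$. There is an exact sequence
\begin{equation}\label{eq:exact}
E\to\bigoplus_vI_v\to M\to\Cl(k)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K'\supset K$ be abelian over $k$, with Artin map $\chi'$. The inertia group of $K'/K$ above $v$ is $\chi'(U_v\cap\ker\chi)$, which gives the description of $M$. The sequence follows from $\Id/k^\times\prod_vU_v=\Cl(k)$ and $k^\times\cap\prod_vU_v=E$.
\end{proof}

Let $J=\ker(M\to\Cl(k))$. It is generated by the $I_v$. Each $I_v$ embeds in $J$, because it embeds in $G$. Hence $eJ=0$ and $ehM=0$. Moreover,
\begin{equation}\label{eq:lower}
\fg_K=\frac{h|J|}{|G|}\geq\frac{h\prod_v|I_v|}{|G|\,[E:E^e]}\gg2^{|\bn(\xi)|}.
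\end{equation}

For $\psi\in\Hom(k_S^\times,G)$ put $D_\psi=\bigoplus_{v\in S}k_v^\times/(U_v\cap\ker\psi)$. Given also $\bn\in\Z_{\geq0}^\cT$, consider the maps
\begin{equation}\label{eq:complex}
\US\longrightarrow D_\psi\oplus\bigoplus_\tau C_\tau^{n_\tau}\longrightarrow G .
\end{equation}
The first is the natural map to $D_\psi$ together with $\lambda_\tau$ on each copy of $C_\tau$. The second is the sum of $\psi$ and the inclusions. Call $(\psi,\bn)$ \emph{admissible} if the composite is zero and the second map is onto. In that case let $A(\psi,\bn)$ be the homology in the middle. By \eqref{eq:ideles}, \eqref{eq:recip} and Lemma \ref{lem:M}, a pair $(\psi,\xi)$ defines a $G$-extension exactly when $(\psi,\bn(\xi))$ is admissible, and then
\begin{equation}\label{eq:GenA}
\Gen(K)\cong A(\psi,\bn(\xi)).
\end{equation}
By Lemma \ref{lem:density}, every admissible pair arises from a $G$-extension.

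Let $o_\tau$ be the order of $\lambda_\tau$ in $\Hom(\US,C_\tau)$. Partition the possible values of $n_\tau$ into the \emph{classes} $\{0\}$, $\{1\}$ and $\{n\geq2:n\equiv j\bmod o_\tau\}$, for $j\in\Z/o_\tau$.

\begin{lemma}\label{lem:stable}
Whether $(\psi,\bn)$ is admissible depends only on $\psi$ and the classes of the $n_\tau$. If it is, then
\[
A(\psi,\bn)\cong A'\oplus\bigoplus_\tau C_\tau^{\max(n_\tau-2,0)},
\]
where $A'$ depends only on the same data.
\end{lemma}

\begin{proof}
When $n=n_\tau\geq2$, apply to $C_\tau^n$ the automorphism
\[
(x_1,\dots,x_n)\mapsto(x_1,\ x_1+\dots+x_n,\ x_3-x_1,\ \dots,\ x_n-x_1).
\]
The map from $\US$ becomes $(\lambda_\tau,n\lambda_\tau,0,\dots,0)$, and the map to $G$ becomes the second projection. So $C_\tau^{n-2}$ splits off from \eqref{eq:complex}, and what remains depends only on $n\lambda_\tau$.
\end{proof}

For the second description, let $T$ be a finite abelian group. For each $u\in\Ext(G,T)$ fix an extension of abelian groups $0\to T\to G_u\xrightarrow{\pi_u}G\to0$ in the class $u$. Call a homomorphism $\tilde\chi$ to $G_u$ \emph{clean} at $v$ if $\pi_u$ is injective on $\tilde\chi(U_v)$. Call it clean if this holds at all $v$.

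\begin{lemma}\label{lem:lifts}
We have
\[
|\Hom(\Gen(K),T)|=\frac1{|\Hom(G,T)|}\sum_{u\in\Ext(G,T)}\#\{\text{clean }\tilde\chi:\Id/k^\times\to G_u\text{ with }\pi_u\tilde\chi=\chi\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:M}, a lift of $\chi$ is clean if and only if it factors through $M$. The map $M\to G$ has $|\Hom(M,T)|$ lifts to $G_u$ if $u$ vanishes in $\Ext(M,T)$, and none otherwise. Now take orders in the exact sequence
\[
0\to\Hom(G,T)\to\Hom(M,T)\to\Hom(\Gen(K),T)\to\Ext(G,T)\to\Ext(M,T).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
Consider functions $f$ from isomorphism classes of finite abelian groups killed by $eh$ to $\C^\times$, satisfying $f(A\oplus A')=f(A)f(A')$. We call these \emph{multiplicative}. They are parametrised by the values $f(\Z/q)$ at prime powers $1<q\mid eh$. Put
\[
\varrho(f)=\sum_{d\mid e,\ w(d)=a}\beta_df(\Z/d).
\]
Theorem \ref{thm:real} is the case $f(A)=|A|^t$ of the following.

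\begin{theorem}\label{thm:mult}
For any height $H$ and multiplicative $f$, there is $\eta>0$ such that
\[
\sum_{\substack{\Gal(K/k)\cong G\\H(K)\leq B}}f(\Gen(K))=c(f)B^{1/a}(\log B)^{\varrho(f)-1}+O\big(B^{1/a}(\log B)^{\varrho(|f|)-1-\eta}\big).
\]
Both $\eta$ and the implied constant are uniform for $f$ in a compact set. The constant $c(f)$ is holomorphic in $f$, and is positive when $f$ is positive.
\end{theorem}

\begin{proof}
Let $\mathbf c=(c_\tau)$ run over the finitely many tuples of classes. For $\bn\in\prod_\tau c_\tau$ put
\[
\Theta(\psi,\mathbf c)=f(A(\psi,\bn))\prod_\tau f(C_\tau)^{-n_\tau}
\]
if $(\psi,\bn)$ is admissible, and $\Theta(\psi,\mathbf c)=0$ otherwise. By Lemma \ref{lem:stable} this does not depend on the choice of $\bn$.

The indicator function of $c_\tau$ has the form $n\mapsto\int y^n\,d\omega_{c_\tau}(y)$, for a complex measure $\omega_{c_\tau}$ on $\{y^{o_\tau}=1\}\cup\{|y|=1/2\}$. Indeed, the roots of unity detect the congruence, and Cauchy's formula on the circle detects $n=0$ and $n=1$. The mass at $y=1$ is $1/o_\tau$ if $c_\tau$ is infinite, and $0$ otherwise. By \eqref{eq:GenA}, our sum equals
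\[
\frac1{|\Aut G|}\sum_{\psi,\mathbf c}\Theta(\psi,\mathbf c)\int\sum_{H(\xi)\leq B/H_S(\psi)}\bz^{\bn(\xi)}\prod_\tau d\omega_{c_\tau}(y_\tau),\qquad z_\tau=y_\tau f(C_\tau).
\]
We apply Theorem \ref{thm:SD} with $\cT'=\cT$.

Suppose that $y_\tau\neq1$ for some minimal $\tau$. We claim that $\re\rho(\bz)\leq\varrho(|f|)-\eta$. This is clear if $|y_{\tau'}|=1/2$ for some minimal $\tau'$. Otherwise consider $\tau'=(C_\tau,0)$. It has $o_{\tau'}=1$, so $y_{\tau'}=1$, and it has $\delta_{\tau'}=\delta_\tau$. The two types together contribute $\delta_\tau f(C_\tau)(1+y_\tau)$ to $\rho(\bz)$, and $|1+y_\tau|\leq2\cos(\pi/e)<2$. This proves the claim, so such $\mathbf y$ contribute only to the error term.

For the remaining $\mathbf y$ we have $\rho(\bz)=\varrho(f)$. The asymptotic formula follows, with
\[
c(f)=\frac{a^{1-\varrho(f)}}{|\Aut G|\,\Gamma(\varrho(f))}\sum_{\psi,\mathbf c}\frac{\Theta(\psi,\mathbf c)}{H_S(\psi)^{1/a}}\prod_{w_\tau=a}\omega_{c_\tau}(\{1\})\int\Lambda(\bz)\prod_{w_\tau>a}d\omega_{c_\tau}(y_\tau),
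\]
where now $y_\tau=1$ for minimal $\tau$. This is holomorphic in $f$.

Let $f$ be positive. The last integral selects from the Taylor series of $\Lambda$ in the non-minimal variables the terms with exponents in the classes $c_\tau$. It is positive by Theorem \ref{thm:SD}. So all summands are non-negative. The pair with $\psi=0$ and all $n_\tau=e$ is admissible, and it gives a positive summand.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Since $eh$ kills $\Gen(K)$, we have $\fg_K^m=|\Hom(\Gen(K),T)|$ for $T=(\Z/eh)^m$. For $d\mid e$ this group has $|T[d]|=d^m$. It therefore suffices to prove the following.

\begin{theorem}\label{thm:power}
Let $H$ be a height and $T$ a finite abelian group. Put $f=|\Hom(\cdot,T)|$ and $\nu=[k:\Q]\sum_{x\in G\smallsetminus\{0\}}|T[\ord x]|$. There are polynomials $P_j$ such that
\[
\sum_{\substack{\Gal(K/k)\cong G\\H(K)\leq B}}f(\Gen(K))=\sum_{a\leq j<2a}B^{1/j}P_j(\log B)+O\big(B^{\frac1a(1-\frac3{\nu+6})+\eps}\big).
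\]
The polynomial $P_a$ has degree $\varrho(f)-1$ and positive leading coefficient. Under the Lindel\"of hypothesis for the $L_d(s,\alpha)$, the error is $O(B^{1/(2a)+\eps})$.

If the cut-off is replaced by $W(H(K)/B)$, with $W$ smooth, compactly supported and equal to $1$ near $0$, then a formula of the same shape holds unconditionally with error $O(B^{1/(2a)+\eps})$.
\end{theorem}

\begin{proof}
Let $F(s)=\sum_Kf(\Gen(K))H(K)^{-s}$. Apply Lemma \ref{lem:lifts}, and remove the surjectivity of $\chi$ by M\"obius inversion over subgroups $G'\subset G$. This writes $F$ as a finite linear combination of series
\[
\sum_{\text{clean }\tilde\chi:\,\Id/k^\times\to\tilde G}H(\pi\tilde\chi)^{-s},\qquad\text{where }\pi=\pi_u,\quad\tilde G=\pi_u^{-1}(G').
\]
Describe $\tilde\chi$ through \eqref{eq:ideles}, and detect the condition \eqref{eq:recip} by the characters $\theta$ of the finite group $\Hom(\US,\tilde G)$. The places in $S$ contribute a Dirichlet polynomial. So $F$ is a finite sum of Dirichlet polynomials times Euler products
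\[
Z(s)=\prod_{v\notin S}\Big(\sum_{\text{clean }\tilde\chi_v:\,U_v\to\tilde G}\theta\big(\tilde\chi_v|_{\US}\big)\,q_v^{-w(|\im\tilde\chi_v|)s}\Big).
\]

The image of a clean $\tilde\chi_v$ embeds in $G$, so it is cyclic of order dividing $e$. Let $C$ run over the non-trivial cyclic subgroups of $\tilde G$ on which $\pi$ is injective, and write $d=|C|$. For $\iota\in R(C)$, the map $\lambda\mapsto\theta(\iota\lambda)$ is a character of $\Hom(\US,\mu_d)$. By duality it is evaluation at some $\alpha_\iota\in\US$. By Lemma \ref{lem:symbols}, the factor of $Z$ at $v$ is
\[
1+\sum_C\sum_{\iota\in R(C)}\sum_{\fP\in\mathcal P_d(v)}(\alpha_\iota/\fP)_d\,q_v^{-w(d)s}.
\]
Hence
\[
Z(s)=V(s)\prod_C\prod_{\iota\in R(C)}L_d(w(d)s,\alpha_\iota),
\]
where $V$ has Euler factors $1+O(q_v^{-2a\sigma})$. In particular $V$ is holomorphic and bounded for $\sigma\geq1/(2a)+\eps$.

The degrees over $\Q$ of these $L$-functions add up to
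\[
[k:\Q]\sum_C\varphi(|C|)=[k:\Q]\cdot\#\{y\in\tilde G\smallsetminus\{0\}:\ord y=\ord\pi(y)\}\leq\nu,
\]
because two lifts of $x\in G$ of order $\ord x$ differ by an element of $T[\ord x]$. S\"ohne's bound \cite{Soh}, together with convexity, shows that a fixed Hecke $L$-function of a field of degree $n$ is $O(|t|^{n/6+\eps})$ for $\sigma\geq1/2$ and $|t|\geq1$. Thus $F$ is meromorphic for $\sigma>1/(2a)$, with poles only at points $1/j$ for $a\leq j<2a$, and
\[
F(s)\ll|t|^{\nu/6+\eps}\qquad\text{for }\sigma\geq1/(2a)+\eps,\ |t|\geq1.
\]
Mellin inversion and a contour shift now give the smoothed statement.

For the sharp cut-off, fix a smooth $\phi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $Y\geq1$, the functions $\phi(Y\log y+1)$ and $\phi(Y\log y)$ bound the indicator function of $y\leq1$ from below and above. Their Mellin transforms have the form $s^{-1}\phi_\pm(s/Y)$, where $\phi_\pm$ is entire, decays rapidly in vertical strips and satisfies $\phi_\pm(0)=1$.

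Define $B^{1/j}P_j(\log B)$ to be the residue of $F(s)B^s/s$ at $1/j$. Shifting to $\sigma=1/(2a)+\eps$, we find that both smoothed sums equal
\[
\sum_jB^{1/j}P_j(\log B)+O\big(B^{1/a+\eps}Y^{-1}+B^{1/(2a)+\eps}Y^{\nu/6+\eps}\big).
\]
As $F$ has non-negative coefficients, the sharp sum lies between them. Take $Y=B^{3/(a(\nu+6))}$. Under the Lindel\"of hypothesis the exponent $\nu/6$ is replaced by $0$, and we take $Y=B^{1/(2a)}$. The statement on $P_a$ follows by comparison with Theorem \ref{thm:mult}.
\end{proof}

\subsection{Remarks on the error term}
The next result parallels classical facts on the Piltz divisor problem \cite[Chs.~XII, XIII]{Tit}.

\begin{proposition}\label{prop:sharp}
Let $k=\Q$ and $G=\Z/\ell$, with $\ell$ an odd prime. For $m\geq1$, let $\Delta_m(B)$ be the error in Theorem \ref{thm:main}, so that $\nu=(\ell-1)\ell^m$.
\begin{enumerate}
\item If $\Delta_m(B)\ll B^\theta$, then $\theta\geq\frac12-\frac1{2\nu}$.
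\item We have $\Delta_m(B)\ll_{m,\eps}B^{1/2+\eps}$ for all $m$ and $\eps$ if and only if the Dedekind zeta function $\zeta_\ell$ of $\Q(\mu_\ell)$ satisfies the Lindel\"of hypothesis.
\end{enumerate}
\end{proposition}

\begin{proof}
There are $(\ell-1)^{j-1}$ fields ramified at exactly $j\geq1$ given primes, each equal to $\ell$ or congruent to $1$ modulo $\ell$. By \eqref{eq:exact} they have genus number $\ell^{j-1}$. Hence
\[
D(s):=1+\nu\sum_K\frac{\fg_K^m}{\Phi(K)^s}=\Big(1+\frac\nu{\ell^{2s}}\Big)\prod_{p\equiv1\bmod\ell}\Big(1+\frac\nu{p^s}\Big)=\zeta_\ell(s)^{\ell^m}V(s).
\]
Up to $O(p^{-3\sigma})$, the factor of $V$ at $p\neq\ell$ is $1-\binom{\nu+1}2p^{-2s}$ if $p\equiv1$, is $1-\frac\nu2p^{-2s}$ if $p\equiv-1$, and is $1$ otherwise. So
\[
V(s)=V_1(s)\prod_{\chi\bmod\ell}L(2s,\chi)^{-j_\chi},\qquad j_\chi=\tfrac12\ell^m(\nu+1+\chi(-1))\in\Z_{>0},
\]
where the Euler factors of $V_1$ are rational in $p^{-s}$ and equal to $1+O(p^{-3\sigma})$.

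Suppose that $\Delta_m(B)\ll B^\theta$, and let $\sigma>\max(\theta,1/3)$. Partial summation and Plancherel's theorem give, for $|t|,Y\geq2$,
\begin{equation}\label{eq:Dbounds}
D(\sigma+it)\ll|t|,\qquad\int_Y^{2Y}|D(\sigma+it)|^2\,dt\ll Y^2.
\end{equation}

(1) Take $\max(\theta,1/3)<\sigma<1/2$, and average over $t\in[Y,2Y]$. By \eqref{eq:Dbounds} and Jensen's inequality, the mean of $\log|D|$ is at most $\frac12\log Y+O(1)$. We bound it from below factor by factor.

Littlewood's lemma \cite[\S9.9]{Tit} shows that the mean of $\log|\zeta_\ell(1-\sigma+it)|$ is bounded below. By the functional equation, the mean of $\log|\zeta_\ell(s)|$ is then at least $(\ell-1)(\frac12-\sigma)\log Y-O(1)$. The mean of $\log|L(2s,\chi)|$ is bounded above, since $L(2s,\chi)$ has bounded mean square for $2\sigma>1/2$. The mean of $\log|V_1|$ is bounded: the tail of the product is bounded above and below, and each remaining factor has a periodic, locally integrable logarithm. Therefore $\nu(\frac12-\sigma)\leq\frac12$. As $\frac12-\frac1{2\nu}>\frac13$, this proves (1).

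(2) The Lindel\"of hypothesis gives the bound, by the proof of Theorem \ref{thm:power}. Conversely, assume the bound for all $m$. For each $m$ and all but finitely many $\sigma>1/2$, we have $|V(\sigma+it)|\gg1$. So \eqref{eq:Dbounds} gives $\zeta_\ell(\sigma+it)\ll|t|^{\ell^{-m}}$. Let $m\to\infty$ and use the continuity of the Lindel\"of function.
\end{proof}

\section{Distribution of genus groups}

Here we prove Theorem \ref{thm:poisson}, so $H=\Phi$. Let $\mathcal Q$ be the set of prime powers $1<q\mid e$, and let $m_q(A)$ be the multiplicity of $\Z/q$ as a summand of $A$. Every finite abelian group decomposes as
\[
A\cong A^\flat\oplus\bigoplus_{q\in\mathcal Q}(\Z/q)^{m_q(A)},\qquad A^\flat=(eA)^{[e]}.
\]
Write $\mathbf m(A)=(m_q(A))_{q\in\mathcal Q}$. Since $eJ=0$, the group $eM$ is a quotient of $\Cl(k)$. So $\Gen(K)^\flat$ takes only finitely many values.

\begin{lemma}\label{lem:eGen}
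There is a subgroup $Z\subset\Cl(k)$ of order at most $2$, trivial if $k(\mu_{2^{v_2(e)}})/k$ is cyclic, with the following property. For all but $o(|\cF(B)|)$ fields $K\in\cF(B)$, the group $e\Gen(K)$ is isomorphic to $\Cl(k)$ or to $\Cl(k)/Z$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset k^\times/k^{\times e}$ consist of the classes that are $e$th powers in almost all $k_v$. By the Grunwald--Wang theorem \cite[Thm.~9.1.11]{NSW}, we have $|\Sigma|\leq2$, and $\Sigma$ is trivial under the stated condition. Let $Z$ be the group of classes of ideals $\mathfrak a$ such that $\mathfrak a^e=(\alpha)$ for some $\alpha$ representing an element of $\Sigma$. It is a quotient of a subgroup of $\Sigma$.

Apply Theorem \ref{thm:SD} with one $z_\tau$ equal to $0$ and the others equal to $1$, and compare with Theorem \ref{thm:mult} for $f=1$. This shows that in almost all $G$-extensions every type occurs. Consider such an extension. Then $J$ maps onto $G$, so $M=\Gen(K)+J$ and $e\Gen(K)=eM\cong M/M[e]$. As $J\subset M[e]$, it suffices to show that the image of $M[e]$ in $\Cl(k)$ lies in $Z$.

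Let $y\in k_S^\times\times\prod_{v\notin S}U_v$ represent an element of $M[e]$. Then $y^e=\alpha y'$ with $\alpha\in\US$ and $y'\in\prod_v(U_v\cap\ker\chi)$. Thus $\chi_v(\alpha)=0$ for all $v\notin S$. Since every type occurs, $\lambda_\tau(\alpha)=0$ for all $\tau$. So for each $v\notin S$, every homomorphism $U_v\to G$ kills $\alpha$, which means that $\alpha\in U_v^e$. Hence $\alpha$ represents an element of $\Sigma$. The ideal of $y$ has $e$th power $(\alpha)$, so its class lies in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Let $\mathcal G=\bigoplus_d(\Z/d)^{Y_d}$, and let $\phi(\bt)$ be the characteristic function of $\mathbf m(\mathcal G)$, for $\bt\in[-\pi,\pi]^{\mathcal Q}$. If $f$ is multiplicative with $f(\Z/q)=\exp(it_q)$ for $q\in\mathcal Q$, then
\[
\phi(\bt)=\exp\Big(\cL\sum_{1<d\mid e}\beta_d\big(f(\Z/d)-1\big)\Big)=(\log B)^{\varrho(f)-\varrho_0}.
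\]
The terms with $d\in\mathcal Q$ show that $|\phi(\bt)|\leq\exp(-c\cL|\bt|^2)$ for some $c>0$.

Fix a possible value $A_1$ of $\Gen(K)^\flat$. We detect it by integrating the values $f(\Z/q)$, for prime powers $q\mid eh$ outside $\mathcal Q$, over the unit circle. These values do not affect $\varrho(f)$. Theorem \ref{thm:mult} gives, uniformly in $\bt$,
\[
\mathbb E\big[\mathbf 1_{\Gen(K)^\flat\cong A_1}\exp\big(i\bt\cdot\mathbf m(\Gen(K))\big)\big]=p_{A_1}(\bt)\phi(\bt)+O((\log B)^{-\eta}),
\]
with $p_{A_1}$ smooth and independent of $B$. Taking $\bt=0$, we see that the numbers $p_{A_1}(0)$ form the limiting law of $\Gen(K)^\flat$. Let $A_0$ have this law. By Lemma \ref{lem:eGen} it takes only the values $\Cl(k)^{[e]}$ and $(\Cl(k)/Z)^{[e]}$.

Since $p_{A_1}(\bt)=p_{A_1}(0)+O(|\bt|)$, Fourier inversion gives
\[
\mathbb P(\Gen(K)\cong A)-\mathbb P(A_0\oplus\mathcal G\cong A)\ll\int|\bt|\exp(-c\cL|\bt|^2)\,d\bt+(\log B)^{-\eta}\ll\cL^{-(|\mathcal Q|+1)/2}
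\]
uniformly in $A$. Sum this over the groups $A$ for which $A^\flat$ is one of the possible values and each $m_q(A)$ is within $\cL^{1/2+\eps/|\mathcal Q|}$ of the mean of $m_q(\mathcal G)$. There are $O(\cL^{|\mathcal Q|/2+\eps})$ such groups, so the total is $O(\cL^{-1/2+\eps})$. By Chernoff's bound, $A_0\oplus\mathcal G$ lies outside this set with probability $O(1/\cL)$. It follows that $\Gen(K)$ does so with probability $O(\cL^{-1/2+\eps})$, which completes the proof.
\end{proof}

\section{Counting with fixed genus number}

\subsection{Proof of Theorem \ref{thm:local}}
For a finite abelian group $A$, let $N_H(B;A)$ count the fields with Galois group $G$, genus group $A$ and height at most $B$. Let $\mathcal A(A)$ be the set of admissible pairs with $\bn\neq0$ and $A(\psi,\bn)\cong A$. It is finite by \eqref{eq:lower}.

\begin{theorem}\label{thm:fixed}
If $\mathcal A(A)$ is empty, then $N_H(B;A)=O(1)$. Otherwise the following hold.
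\begin{enumerate}
\item For any height there is $c>0$ with $N_H(B;A)\sim cB^{1/a'}\cL^{r-1}/\log B$. Here $a'$ is the minimum of $a'(\bn)$ over $\mathcal A(A)$, and $r$ is the maximum of $r(\bn)$ over the pairs attaining it.
\item For $H=\Phi$ put $Q_A=|\Aut G|^{-1}\sum_{(\psi,\bn)\in\mathcal A(A)}P_\bn/H_S(\psi)$. For fixed $C$ and large $B$, uniformly for $|A|\leq(\log B)^C$, we have $Q_A(\cL)>0$ and
\[
N_\Phi(B;A)=\frac B{\log B}Q_A(\cL)\big(1+O((\log B)^{-1+\eps})\big)+O(1).
\]
The polynomial $Q_A$ has positive leading coefficient and degree $\max|\bn|-1$, the maximum being over $\mathcal A(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:GenA}, apart from the finitely many fields unramified outside $S$,
\[
N_H(B;A)=\frac1{|\Aut G|}\sum_{(\psi,\bn)\in\mathcal A(A)}\Pi(B/H_S(\psi);\bn).
\]
Apply Proposition \ref{prop:Pi} to each term. In (2) we have $|\bn|\ll\cL$ by \eqref{eq:lower}. All the main terms are positive by \eqref{eq:Pn}, so the relative error is preserved in the sum.
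\end{proof}

Theorem \ref{thm:local} follows with $Q_g=\sum_{|A|=g}Q_A$. The terms $O(1)$ count fields unramified outside $S$, so their sum is also $O(1)$. When $Q_g\neq0$, the number $r=1+\deg Q_g$ is the largest number of places outside $S$ that ramify in a $G$-extension of genus number $g$.

\subsection{Realising genus groups}
The only obstruction to choosing the maps $\lambda_\tau$ freely comes from the groups $W_d$. The next lemma allows us to avoid it.

\begin{lemma}\label{lem:kummer}
Suppose that $(k,G)$ is not exceptional, and let $d\mid e$ be a prime power. If $\alpha\in k^\times\cap k_d^{\times d}$ has all its valuations divisible by $d$, then $\alpha\in k^{\times d}$.
\end{lemma}

\begin{proof}
The kernel of $k^\times/k^{\times d}\to k_d^\times/k_d^{\times d}$ is $H^1(\Gal(k_d/k),\mu_d)$. By \cite[\S9.1]{NSW}, this group vanishes unless $4\mid d$ and $\sqrt{-1}\notin k$, and it always has order at most $2$. If $4\mid d$ and $\sqrt{-1}\notin k$, then by hypothesis $2$ has odd valuation at some prime. The element $(1+\sqrt{-1})^d=\pm2^{d/2}$ lies in the kernel, and its valuation at that prime is not divisible by $d$. So it represents the only non-trivial class, and $\alpha$ cannot lie in this class.
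\end{proof}

\begin{proposition}\label{prop:realise}
Suppose that $(k,G)$ is not exceptional. Let $M$ be a finite abelian group with surjections $\pi:M\to G$ and $\kappa:M\to\Cl(k)$. Assume that $J=\ker\kappa$ has the same exponent as $\pi(J)$. Then there is an admissible pair with
\[
A(\psi,\bn)\cong\ker\pi,\qquad|\bn|=\sum_{\ell\mid\,|J|}(\rk_\ell J+\rk_\ell E).
\]
\end{proposition}

The condition on exponents holds for every $G$-extension, because $J$ is generated by inertia groups. So the proposition characterises the groups that occur as genus groups.

\begin{proof}
Let $\mathcal D$ be the free abelian group on the finite places in $S$. We have an exact sequence
\[
0\to E\to\US\xrightarrow{\dv}\mathcal D\to\Cl(k)\to0.
\]
Choose a retraction $\US\to E$, and a lift $\phi:\mathcal D\to M$ of $\mathcal D\to\Cl(k)$. Put
\[
I=J\oplus\bigoplus_{\ell\mid\,|J|}E/E^\ell,
\]
with projection $p:I\to J\subset M$. Define $\lambda:\US\to I$ by $-\phi\circ\dv$ on the first summand and by the retraction on the others. Then
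\begin{equation}\label{eq:presentation}
\US\xrightarrow{(\dv,\lambda)}\mathcal D\oplus I\xrightarrow{\phi+p}M\to0
\end{equation}
is exact. Indeed, an element of the kernel has first component $\dv\alpha$ for some $\alpha$. This determines its component in $J$, and we can multiply $\alpha$ by a unit to match the remaining components.

Next we decompose $I$ into cyclic groups on which $\pi p$ is injective. The groups $I$ and $\pi p(I)$ have the same exponent. Take a basis $x_1,x_2,\dots$ of the $\ell$-part of $I$, and let $\ell^b$ be its exponent. After renumbering, $x_1$ and $\pi p(x_1)$ both have order $\ell^b$. If $x_i$ has order $\ell^j$ and $\pi p(x_i)$ has smaller order, replace $x_i$ by $x_i+\ell^{b-j}x_1$. Doing this for all $\ell$ gives $I=\bigoplus_iC_i$, with each $C_i$ cyclic of prime power order and embedded in $G$ by $\pi p$. The number of summands is $\sum_\ell\rk_\ell I$, which is the required value of $|\bn|$.

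Let $\lambda_i:\US\to C_i$ be a component of $\lambda$, and let $d=|C_i|$. By Lemma \ref{lem:kummer}, $\dv$ embeds $W_d/(\US)^d$ in $\mathcal D/d\mathcal D$. As $\Z/d$ is an injective module over itself, there is $\theta_i:\mathcal D\to C_i$ such that $\lambda_i+\theta_i\circ\dv$ kills $W_d$. Put $\theta=(\theta_i)_i$, and replace $(\lambda,\phi)$ by $(\lambda+\theta\circ\dv,\ \phi-p\theta)$. This changes \eqref{eq:presentation} by an automorphism of $\mathcal D\oplus I$, so it remains exact.

Now each $(\pi p(C_i),\pi p\lambda_i)$ is a type. Let $\bn$ record their multiplicities. Let $\psi$ be the composite of the valuation map $k_S^\times\to\mathcal D$ with $\pi\phi$. Then $D_\psi=\mathcal D$, and \eqref{eq:complex} is obtained from \eqref{eq:presentation} by composing with $\pi$. So $(\psi,\bn)$ is admissible, with homology $\ker\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:degree}}
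Let $K$ have genus number $g$, and let $\pi:M\to G$ be the natural map. Then $|J|=\tilde g$ and $eJ=0$. If $J=0$ then $K/k$ is unramified, which leaves finitely many fields.

The group $G/\pi(J)$ is a quotient of both $G$ and $\Cl(k)$. Its $i$th invariant factor therefore divides $\gcd(d_i,h_i)$, and so $|G^*|$ divides $|J|$. This proves that the stated conditions are necessary.

Similarly, for a prime $\ell$, the group $\ell(M/\ell J)$ is a quotient of $\Cl(k)$. So the $i$th invariant factor of $M/\ell J$ divides $\ell h_i$, and that of its quotient $G/\pi(\ell J)$ divides $\gcd(d_i,\ell h_i)$. Hence $|\ell G^*|$ divides $|\ell J|$, and
\begin{equation}\label{eq:rankJ}
\rk_\ell J=v_\ell(\tilde g)-v_\ell(|\ell J|)\leq v_\ell(\tilde g/|G^*|)+\rk_\ell G^*.
\end{equation}
By \eqref{eq:exact}, at most $\rk_\ell J+\rk_\ell E$ places have $\ell\mid|I_v|$. There are none if $\ell\nmid\tilde g$, since each $I_v$ embeds in $J$. So the number of ramified places is at most the value of $r$ in the theorem.

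Conversely, assume the conditions on $\tilde g$. Let $J'$ be the abelian group of order $\tilde g/|G^*|$ with squarefree exponent, and put
\[
M=J'\oplus\bigoplus_i\Z/\mathrm{lcm}(d_i,h_i).
\]
On the second summand let $\pi$ and $\kappa$ be the natural projections. On $J'$ let $\kappa$ be zero, and let $\pi$ be non-zero on each non-trivial Sylow subgroup. This is possible because all prime factors of $|J'|$ divide $e$.

The kernel of $\kappa$ on the second summand is mapped isomorphically to $G^*$ by $\pi$. So $J\cong J'\oplus G^*$ has the same exponent as $\pi(J)$, and equality holds in \eqref{eq:rankJ}. Also $|\ker\pi|=h\tilde g/|G|=g$. Proposition \ref{prop:realise} gives an admissible pair of genus number $g$ with $|\bn|=r\geq1$. Theorem \ref{thm:fixed} completes the proof.\qed

\begin{example}\label{ex:exceptional}
Take $k=\Q(\sqrt{-2})$, $G=\Z/4$ and $g=1$. Here $h=1$ and $E=\{\pm1\}$, and the formula in Theorem \ref{thm:degree} would give $r=2$.

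Suppose that two odd places ramify. By \eqref{eq:exact} we have $\prod_v|I_v|\leq8$, and the $I_v$ generate $G$. So exactly two places $v,v'$ ramify, with $|I_v|=4$ and $|I_{v'}|=2$, and $-1$ has non-zero image in $I_v\oplus I_{v'}$. But $k_v$ contains $\sqrt{-1}$ and $\sqrt{-2}$, hence $\mu_8$. Thus $\chi_v(-1)=0$, and reciprocity forces $\chi_{v'}(-1)=0$, a contradiction.

On the other hand, each odd place $v$ with $q_v\equiv1\bmod4$ is the only ramified place of some $G$-extension, and this extension has genus number one. So in fact $r=1$.
\end{example}

\section{Narrow genus numbers and other orderings}

The narrow genus group is defined by permitting ramification at the infinite places. In Lemma \ref{lem:M} and in the definition of $D_\psi$, the subgroup at an infinite place then becomes the identity component of $k_v^\times$. In \eqref{eq:exact}, the sum runs over finite places, $E$ becomes the group of totally positive units, and $\Cl(k)$ becomes the narrow class group. In Lemma \ref{lem:lifts}, cleanness is required only at finite places. Nothing changes outside $S$. So Theorems \ref{thm:mult}, \ref{thm:power} and \ref{thm:fixed} hold for narrow genus groups with the same proofs, where $h$ is now the narrow class number.

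This allows a direct comparison with \cite{DR}. Take $k=\Q$ and order by discriminant. Let $\ell$ be the least prime dividing $|G|$, so that $a=|G|(1-1/\ell)$. Let $g$ have only prime factors dividing $e$, as is necessary. In the narrow setting $M=\bigoplus_pI_p$. If the narrow genus number is $g$, then the number of primes with $|I_p|=\ell$ is at most
\[
m_\ell(M)=\rk_\ell M-\rk_\ell(\ell M)\leq v_\ell(g)+m_\ell(G)=:r.
\]
Over $\Q$ the characters on the groups $\Z_p^\times$ can be chosen independently. We can therefore attain equality with primes outside $S$: take as inertia groups the summands in a decomposition of $G$ into cyclic groups of prime power order, together with $v_q(g)$ groups of order $q$ for each prime $q\mid g$.

By Theorem \ref{thm:fixed}, the number of fields with narrow genus number $g$ is asymptotic to $cB^{1/a}(\log\log B)^{r-1}/\log B$ if $r\geq1$. It is $O(B^{1/a-\delta})$ for some $\delta>0$ if $r=0$. The upper bound of Dixit and Ray has $\rk_\ell G$ in place of $m_\ell(G)$. For abelian $G$ and such $g$, their bound thus has the true order of magnitude exactly when the Sylow $\ell$-subgroup of $G$ is elementary.

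\end{document}
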